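\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\MH}{\mathcal{M}_{\mathrm H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spap}{\mathrm{Sp}_{\mathrm{ap}}}
\newcommand{\Spe}{\mathrm{Sp}_{\mathrm{ap},\epsilon}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\title{A locking argument characterizes when\\ Koopman spectra can be learned from data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectra of Koopman operators are routinely estimated from snapshots of a dynamical system. Colbrook, Mezi\'c and Stepanenko determined when such estimates can converge. One limit suffices for measure-preserving maps with a known modulus of continuity. If either hypothesis is removed, every sequence of algorithms, randomized or not, can be made to fail with probability at least $1/2$. We give a short, self-contained proof of this characterization. One application of the Baire category theorem replaces the inductive construction of adversaries. On the disk, the remaining geometry consists of a reflection and two twists, and the impossibility result extends to exact data. The matching algorithms use only the signs of Riemann sums.
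\end{abstract}

The Koopman operator of a map $F$ sends an observable $g$ to $g\circ F$. Its spectrum describes the frequencies and decay rates of the dynamics. In applications $F$ is unknown, and only pairs $(x,F(x))$ are observed. Colbrook, Mezi\'c and Stepanenko \cite{CMS} showed that a single sequence of algorithms recovers the approximate point spectrum under two hypotheses on $F$, and that neither can be omitted. To prove the second assertion, they defeat a given algorithm by modifying a system infinitely many times, tracking the data read and the probability lost at each stage. This prompts a question: \textit{How much of that construction does the theorem need?} Three observations remove most of it.

\medskip
$\bullet$ \textbf{A successful algorithm locks.} On some open set of systems, its majority verdict is fixed from some stage onward. It must then return that verdict on any system that imitates members of the open set on every finite sample.

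$\bullet$ \textbf{Samples need not reveal an involution.} We exchange two small disks and twist each one. The resulting map is an involution exactly when the twists cancel. If the two disks are sampled at different radii, finitely many samples never refute cancellation.

$\bullet$ \textbf{Scalar tests give the upper bounds.} A list of observables with small residuals determines the spectrum. Without a modulus of continuity, checking an entry of the list costs one extra limit.

\subsection*{Results}

The Solvability Complexity Index (SCI) \cite{Hansen,BCHNS} counts the successive limits needed to solve a problem. The classes $\Sigma_k$ and $\Pi_k$ allow $k$ limits, with one-sided error control in the last. The characterization in \cite{CMS} consists of Theorems 2.3, 2.6 and 2.9 of its Supplementary Information. These correspond to Theorems \ref{thm:upper}, \ref{thm:disk} and \ref{thm:interval} below. For the approximate point spectrum they read as follows.

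\begin{center}
\begin{tabular}{ccll}
\toprule
Measure-preserving & Known modulus & Upper bound & Lower bound, even with randomness\\
\midrule
yes & yes & $\Sigma_1$ & no two-sided error control (disk)\\
yes & no & $\Sigma_2$ & one limit is not enough (disk)\\
no & yes & $\Pi_2$ & one limit is not enough (interval)\\
no & no & $\Pi_3$ & one limit is not enough (either)\\
\bottomrule
\end{tabular}
\end{center}

The one-limit lower bounds hold for exact data at any prescribed dense sequence of sample points. On the disk this strengthens \cite{CMS}, whose proof uses measurement error to move the observed values away from the sample points.

\subsection*{Discussion}

The closest earlier work is \cite{CMS}, and we know of no other proof of its disk or interval theorem. Its disk argument combines a probabilistic covering lemma, an interpolation lemma resting on a 1935 theorem about area-preserving maps, and an induction over nested annuli. A second induction handles the interval. None of these is needed here. We do take from \cite{CMS} the idea of contrasting twists with conjugates of a rigid involution, and the use of interval maps with two possible contraction rates. Related work carries the interval adversary to reproducing kernel Hilbert spaces \cite{BCC} and the upper bounds to $L^p$ \cite{SorgLp}.

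The general ideas behind our proof are classical. Lemma \ref{lem:lock} combines Baire's argument on pointwise limits of continuous functions with the locking sequences of Blum and Blum \cite{BB}. The role of the threshold $1/2$ in learning in the limit is known from Pitt \cite{Pitt}. Links between deterministic SCI towers and Baire classes appear in \cite{ColGeo,SorgF}. In the upper bounds, testing residuals comes from ResDMD \cite{CT}, describing a closed set by the disks that meet it is standard in computable analysis \cite{Weih}, and the extra limit is the device of Shoenfield's limit lemma \cite{Shoen}. What we add is the two-disk family and a way of applying these ideas that needs no induction.

We do not treat the separate results of \cite{CMS} on spectral type and on the state space $\N$. For pseudospectra of maps that are not measure-preserving, we use the set to which the algorithm of \cite{CMS} converges; see Section \ref{sec:koop}. Our algorithms are designed for short proofs rather than speed.

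\subsection*{Methods}

Call two systems close if they agree exactly on a long initial segment of the sample points. Fatou's lemma shows that the systems on which an algorithm gives a certain output with probability at most $1/2$ form a closed set. Baire's theorem then produces the open set on which the algorithm locks. On the disk, we apply this to a family of involutions, and a small mismatch between the two twists gives the contradiction. On the interval, we apply it to maps that contract faster on infinitely many long stretches, and a map with only finitely many such stretches gives the contradiction. The appendix contains the full proofs, which use no result from \cite{CMS}.

\section*{Appendix}

\section{Background}

\subsection{Koopman operators and their spectra}\label{sec:koop}

Let $(\X,d)$ be a compact metric space with a nonzero finite Borel measure $\omega$. Let $\Omega_\X$ be the class of continuous nonsingular maps $F:\X\to\X$ for which $\K_Fg=g\circ F$ is bounded on $L^2(\X,\omega)$. Its subclass $\Omega_\X^m$ consists of the measure-preserving maps. Given an increasing continuous function $\alpha$ with $\alpha(0)=0$, the subclass $\Omega_\X^\alpha$ consists of the maps with $d(F(x),F(y))\le\alpha(d(x,y))$ for all $x,y$. Put $\Omega_\X^{\alpha,m}=\Omega_\X^\alpha\cap\Omega_\X^m$.

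For $\epsilon>0$, define
\[
\nu_F(z)=\inf_{\|g\|=1}\|(\K_F-z)g\|,\qquad
\Spap(\K_F)=\{\nu_F=0\},\qquad
\Spe(\K_F)=\overline{\{\nu_F<\epsilon\}}.
\]
The function $\nu_F$ is $1$-Lipschitz, vanishes at $1$, and tends to infinity with $|z|$. We write $\T$ for the unit circle and $B_r=\{|z|\le r\}$. We use the standard inclusion $\partial\,\Sp(\K_F)\subset\Spap(\K_F)$ \cite[Proposition VII.6.7]{Conway}.

If $F$ is measure-preserving, then $\K_F$ is an isometry and
\begin{equation}\label{eq:dist}
\nu_F(z)=\dist(z,\Spap(\K_F)).
\end{equation}
For unitary $\K_F$ this follows from the spectral theorem. Otherwise $0\in\Sp(\K_F)$, while $\nu_F(z)\ge|1-|z||$ forces $\partial\,\Sp(\K_F)\subset\Spap(\K_F)\subset\T$. Hence the spectrum is $B_1$ and $\Spap(\K_F)=\T$, and the Lipschitz property gives \eqref{eq:dist}.

In \cite{CMS}, $\Spe$ is written as $\{\nu_F\le\epsilon\}$, but the algorithm given there converges to $\overline{\{\nu_F<\epsilon\}}$. Sorg \cite{SorgLp} points out that the two sets can differ for general operators. By \eqref{eq:dist} they coincide for measure-preserving maps, so the distinction does not affect Theorem \ref{thm:disk}. Theorem \ref{thm:interval} does not involve pseudospectra.

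\subsection{The Solvability Complexity Index}

We use the model of \cite{CMS}. Fix any dense sequence $(\hat x_j)$ in $\X$. The \emph{data} for $F$ are points $y_{j,n}\in\X$ with $d(y_{j,n},F(\hat x_j))\le2^{-n}$, and algorithms must cope with every such choice. The data are \emph{exact} if $y_{j,n}=F(\hat x_j)$. A lower bound for exact data therefore implies the same bound in general.

A problem $\{\Xi,\Omega\}$ asks for $\Xi(F)\in\MH$, given data for $F\in\Omega$. Here $\MH$ is the space of nonempty compact subsets of $\mathbb C$ with the Hausdorff metric $d_{\mathrm H}$. An \emph{algorithm} reads finitely many data, possibly adaptively, and behaves identically on all inputs that share those data. A \emph{tower} of height $k$ is a family of algorithms satisfying
\[
\Gamma_{n_k}(F):=\lim_{n_{k-1}\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(F),
\qquad \lim_{n_k\to\infty}\Gamma_{n_k}(F)=\Xi(F)\qquad(F\in\Omega).
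\]
The problem is in $\Sigma_k$ if there is such a tower with $\Gamma_n(F)\subset\Xi(F)+B_{2^{-n}}$. It is in $\Pi_k$ if there is one with $\Xi(F)\subset\Gamma_n(F)+B_{2^{-n}}$.

\subsection{Randomized algorithms and locking}

A \emph{probabilistic algorithm} may also read an infinite sequence of fair coin tosses, and it need not halt. When it halts, its output is determined by finitely many data and tosses. Any event describing its output is understood to include halting. A sequence $(\Gamma_n)$ of such algorithms, which may share their coins, is called an SPGA. We write $\{\Xi,\Omega\}\notin\Delta_2^{\PP,1/2}$ if every SPGA satisfies
\[
\inf_{F\in\Omega}\PP\big(\Gamma_n(F)\to\Xi(F)\big)\le\tfrac12 .
\]
We write $\{\Xi,\Omega\}\notin\Delta_1^{\PP,1/2}$ if the same holds for the event that $d_{\mathrm H}(\Gamma_n(F),\Xi(F))\le2^{-n}$ for all $n$. The infimum also runs over the admissible data. Deterministic algorithms are a special case.

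From now on, lower bounds concern exact data unless stated otherwise. Give $\Omega$ the metric $2^{-j}$, where $\hat x_j$ is the first sample point at which two maps differ. Thus $F_k\to F$ means that each datum of $F_k$ eventually \emph{equals} that of $F$.

Let $\Gamma$ be a probabilistic algorithm and $W\subset\MH$. The event $\Gamma(F)\in W$ is open in the space of coin sequences, and so is measurable. If it occurs and $F_k\to F$, then the same coins give $\Gamma(F_k)=\Gamma(F)$ for all large $k$. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\PP(\Gamma(F)\in W)\le\liminf_{k\to\infty}\PP(\Gamma(F_k)\in W).
\end{equation}

\begin{lemma}[Locking]\label{lem:lock}
Suppose that an SPGA converges to $\Xi(F)$ with probability greater than $1/2$ for every $F\in\Omega$. Let $h:\MH\to\R$ be continuous and $\tau\in\R$. Let $\zeta\mapsto F_\zeta$ be a continuous map from a nonempty complete metric space $Z$ into $\Omega$, with $h(\Xi(F_\zeta))<\tau$ for all $\zeta$. Then there is a nonempty open set $U\subset Z$ such that $h(\Xi(G))\le\tau$ for every $G\in\Omega$ in the closure of $\{F_\zeta:\zeta\in U\}$.
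\end{lemma}

\begin{proof}
By \eqref{eq:fatou}, the sets
\[
A_N=\big\{F\in\Omega:\ \PP\big(h(\Gamma_n(F))>\tau\big)\le\tfrac12\text{ for all }n\ge N\big\}
\]
are closed. If $h(\Xi(F))<\tau$, then the hypothesis and Fatou's lemma give $\PP(h(\Gamma_n(F))<\tau)>1/2$ for all large $n$. The same holds with both inequalities involving $\tau$ reversed. Therefore
\[
\{F:h(\Xi(F))<\tau\}\subset\bigcup_NA_N\subset\{F:h(\Xi(F))\le\tau\}.
\]
The closed sets $\{\zeta:F_\zeta\in A_N\}$ thus cover $Z$. By the Baire category theorem, one of them contains a nonempty open set $U$. The closure of $\{F_\zeta:\zeta\in U\}$ lies in the corresponding $A_N$.
\end{proof}

\section{What can and cannot be computed}

\subsection{Upper bounds on a general state space}

\begin{theorem}\label{thm:upper}
We have
\[
\{\Spap,\Omega_\X^{\alpha,m}\}\in\Sigma_1,\quad
\{\Spap,\Omega_\X^{m}\}\in\Sigma_2,\quad
\{\Spap,\Omega_\X^{\alpha}\}\in\Pi_2,\quad
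\{\Spap,\Omega_\X\}\in\Pi_3.
\]
For every $\epsilon>0$, the problem $\Spe$ is in $\Sigma_1$ on $\Omega_\X^\alpha$ and $\Omega_\X^{\alpha,m}$, and in $\Sigma_2$ on $\Omega_\X$ and $\Omega_\X^m$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Certificates.} Fix a countable set $\mathcal G$ of Lipschitz functions that is dense in $L^2(\X,\omega)$. For $g\in\mathcal G$, $z\in\mathbb Q+i\mathbb Q$ and rational $r>0$, put
\[
Q=\int_\X\big(|g(F(x))-zg(x)|^2-r^2|g(x)|^2\big)\,\mathrm d\omega(x).
\]
Since $\K_F$ is bounded, $\nu_F(z)<r$ if and only if $Q<0$ for some $g\in\mathcal G$.

For $t\in\N$, partition $\X$ into finitely many Borel cells, each lying within $2^{-t}$ of some sample point $\hat x_j$. Let $Q_t$ be the Riemann sum obtained by replacing $(x,F(x))$ with $(\hat x_j,y_{j,t})$ on each cell. The integrand is a Lipschitz function of $(x,F(x))$, so $Q_t\to Q$ by uniform continuity of $F$. For $F\in\Omega_\X^\alpha$ we have
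\[
|Q_t-Q|\le M\big(2^{-t}+\alpha(2^{-t})\big),
\]
with a constant $M=M(g,z,r)$ independent of $F$.

A \emph{certificate} is a quadruple $(g,z,r,s)$ with $s\in\N$. If $\alpha$ is known, call it \emph{valid} when $Q_s+M(2^{-s}+\alpha(2^{-s}))<0$. If no modulus is known, call it valid when $Q_t\le-1/s$ for all $t\ge s$. In either case,
\[
\nu_F(z)<r\iff(g,z,r,s)\text{ is valid for some }g\text{ and }s.
\]
Fix an enumeration of all certificates. Infinitely many are valid, because $\nu_F(1)=0$.

\textbf{Step 2: Spectral sets from finitely many validity checks.}

(a) \emph{The pseudospectrum.} Let $\Gamma_n$ consist of $1$ and the points $z$ of those among the first $n$ certificates that are valid and have $r<\epsilon$. These sets increase to a dense subset of the bounded open set $\{\nu_F<\epsilon\}$. So they converge to $\Spe(\K_F)$ from inside.

(b) \emph{The spectrum.} Let $\Gamma_{k,n}$ consist of $1$ and the points $z\in2^{-k}(\mathbb Z+i\mathbb Z)$ of those among the first $n$ certificates that are valid and have $r\le2^{-k}$. For large $n$, this is the finite set $\Gamma_k$ of lattice points with $\nu_F<2^{-k}$. Since $\nu_F$ is $1$-Lipschitz, the lattice point nearest to any point of $\Spap(\K_F)$ is in $\Gamma_k$. Thus $\Spap(\K_F)\subset\Gamma_k+B_{2^{-k}}$. Also, $\Gamma_k$ lies in the compact sets $\{\nu_F\le2^{-k}\}$, which decrease to $\Spap(\K_F)$. Hence $\Gamma_k\to\Spap(\K_F)$.

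(c) \emph{The spectrum of a measure-preserving map.} By \eqref{eq:dist}, the open disk with center $z$ and radius $r$ has a valid certificate exactly when it meets $\Spap(\K_F)$. For each of the first $n$ valid certificates, find the first valid certificate whose disk has radius at most $2^{-n}$ and whose center lies in the given disk. The search ends, because the given disk meets $\Spap(\K_F)$. Let $\Gamma_n$ be the set of centers found, so that $\Gamma_n\subset\Spap(\K_F)+B_{2^{-n}}$. Given $\eta>0$, cover $\Spap(\K_F)$ by finitely many certified disks of radius at most $\eta$. For large $n$ each contains a point of $\Gamma_n$, so $\Spap(\K_F)\subset\Gamma_n+B_{2\eta}$. Hence $\Gamma_n\to\Spap(\K_F)$.

\textbf{Step 3: Counting limits.} If $\alpha$ is known, each check reads finitely many data. Then (a), (b) and (c) are $\Sigma_1$, $\Pi_2$ and $\Sigma_1$ towers, respectively.

Otherwise, introduce an inner index $\ell$. Check $Q_t\le-1/s$ only for $s\le t\le\ell$, and stop with output $\{1\}$ if the procedure asks for more than $\ell$ checks. Each truncated check is correct for all large $\ell$, and the run with correct answers makes finitely many checks. So the truncated run coincides with it for all large $\ell$. This gives $\Sigma_2$, $\Pi_3$ and $\Sigma_2$ towers.
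\end{proof}

\begin{remark}
On the disk and the interval, take $\mathcal G$ to be the polynomials in the real coordinates with coefficients in $\mathbb Q+i\mathbb Q$. Normalize $\omega$ and use polar or dyadic cells of rational measure. Given the sample points and the parameters of the problem, the towers then use only arithmetic operations and comparisons. Rounding $Q_t$ to within $2^{-t}$ merely changes $M$.
\end{remark}

\subsection{Area-preserving maps of the disk}

Let $\Omega_\D$ be the class of area-preserving homeomorphisms of the closed unit disk $\overline\D\subset\mathbb C$. Let $\Omega_\D^L$ consist of those with Lipschitz constant at most $L$. We take $L\ge1$, since the class is otherwise empty.

\begin{theorem}\label{thm:disk}
Let $\Xi$ be the spectrum, the $\epsilon$-pseudospectrum, or the approximate point version of either. Then
\[
\Delta_2^{\PP,1/2}\not\ni\{\Xi,\Omega_\D\}\in\Sigma_2,\qquad
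\Delta_1^{\PP,1/2}\not\ni\{\Xi,\Omega_\D^L\}\in\Sigma_1.
\]
The first lower bound holds even for exact data, and so does the second if $L>1$.
\end{theorem}

Let $D$ be a closed disk with center $c$ and radius $\rho$, and let $u:[0,\rho]\to\R$ be continuous. The \emph{twist}
\[
T_u(c+w)=c+e^{iu(|w|)}w
\]
rotates each circle about $c$. It is an area-preserving homeomorphism of $D$, and $T_u\circ T_v=T_{u+v}$.

\begin{lemma}\label{lem:twist}
If $u$ is not constant, then the spectrum of $\K_{T_u}$ on $L^2(D)$ is $\T$.
\end{lemma}

\begin{proof}
Use polar coordinates about $c$. On the reducing subspace of functions $f(r)e^{ik\theta}$, the unitary operator $\K_{T_u}$ is multiplication by the continuous function $e^{iku(r)}$. Its spectrum there is the range of this function. The range of $u$ contains an interval, so the range of $e^{iku}$ is $\T$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
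For $F\in\Omega_\D$ the operator $\K_F$ is unitary. Hence $\Xi(F)=\Sp(\K_F)+B_\epsilon$, where $\epsilon=0$ for the two kinds of spectrum. The upper bounds follow from Theorem \ref{thm:upper}. For the lower bounds we use the $1$-Lipschitz function
\[
h(X)=\max_{z\in X}|\operatorname{Im}z|,\qquad X\in\MH.
\]

\textbf{Step 1: Two disks sampled at different radii.} Let $D$ and $D'$ be the closed disks of radius $1/4$ about $c=1/2$ and about a point $c'$ with $|c'|=1/2$ and $\operatorname{Re}c'<0$. They are disjoint, lie in $\D$, and do not contain $0$. Put
\[
E=\{|\hat x_j-c|:\hat x_j\in D\},\qquad E'=\{|\hat x_j-c'|:\hat x_j\in D'\}.
\]
Choose $c'$ so that $E\cap E'=\emptyset$. This excludes only countably many $c'$, because a circle centered at $\hat x_j\ne0$ with radius in $E$ meets the circle $|z|=1/2$ at most twice. Let $R$ be the reflection of $\overline\D$ that exchanges $c$ and $c'$.

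Let $Z$ be the space of continuous functions $u:[0,1/4]\to\R$ with $u(1/4)=0$. For $u\in Z$, extend the twist $T_u$ of $D$ by the identity to $\overline\D$. For $u,v\in Z$, define
\[
F_{u,v}=T_{-v}\circ R\circ T_u\in\Omega_\D.
\]
This map equals $R\circ T_u$ on $D$, equals $T_{-v}\circ R$ on $D'$, and equals $R$ elsewhere. It has three properties.
\begin{itemize}
\item[(i)] Each value $F_{u,v}(\hat x_j)$ is determined by a single value of $u$ on $E$ or a single value of $v$ on $E'$, or does not depend on $(u,v)$.
\item[(ii)] $h(\Xi(F_{u,u}))=\epsilon$. Indeed, $F_{u,u}$ is conjugate to $R$, so it is an involution and its spectrum lies in $\{\pm1\}$.
\item[(iii)] If $u\ne v$, then $h(\Xi(F_{u,v}))=1+\epsilon$. Indeed, $F_{u,v}^2$ restricts to $T_{u-v}$ on $D$, and $u-v$ is not constant. Lemma \ref{lem:twist} gives $-1\in\Sp(\K_{F_{u,v}}^2)$, so $i$ or $-i$ lies in $\Sp(\K_{F_{u,v}})$.
\end{itemize}

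\textbf{Step 2: $\{\Xi,\Omega_\D\}\notin\Delta_2^{\PP,1/2}$.} Enumerate $E\cup E'$ as $e_1,e_2,\dots$, and give $Z$ the metric
\[
\|u-v\|_\infty+\sum_{k:\,u(e_k)\ne v(e_k)}2^{-k}.
\]
A Cauchy sequence converges uniformly and is eventually constant at each $e_k$, so $Z$ is complete. By (i), the map $u\mapsto F_{u,u}$ is continuous.

Suppose that an SPGA converges with probability greater than $1/2$ on every input. By (ii), Lemma \ref{lem:lock} applies with $\tau=\epsilon+1/2$ and yields an open set $U$. Pick $u_0\in U$. There are $\eta>0$ and a finite set $E_0\subset[0,1/4]$ such that $U$ contains every $u\in Z$ with $\|u-u_0\|_\infty\le\eta$ and $u=u_0$ on $E_0$. Set
\[
b(r)=\eta\,\dist\big(r,E_0\cup\{1/4\}\big),\qquad G=F_{u_0+b,\,u_0}.
\]

The samples $\hat x_1,\dots,\hat x_k$ give finite sets of radii $E_k\subset E$ and $E_k'\subset E'$. These sets are disjoint, so there is a continuous $\chi_k:[0,1/4]\to[0,1]$ equal to $1$ on $E_k$ and to $0$ on $E'_k$. The function $u_k=u_0+\chi_kb$ lies in $U$. It equals $u_0+b$ on $E_k$ and $u_0$ on $E_k'$. By (i), $F_{u_k,u_k}$ agrees with $G$ at $\hat x_1,\dots,\hat x_k$.

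Thus $F_{u_k,u_k}\to G$, and Lemma \ref{lem:lock} gives $h(\Xi(G))\le\epsilon+1/2$. Since $b\ne0$, this contradicts (iii).

\textbf{Step 3: $\{\Xi,\Omega_\D^L\}\notin\Delta_1^{\PP,1/2}$.} We first find $F_k\in\Omega_\D^L$ with $\Sp(\K_{F_k})=\T$, each of whose data eventually equals the exact datum of the identity. If $L>1$, take exact data for the twist of $\overline\D$ with angle
\[
v_k(r)=(L-1)\,\dist\big(r,\{|\hat x_1|,\dots,|\hat x_k|\}\big).
\]
It fixes $\hat x_1,\dots,\hat x_k$, it has spectrum $\T$ by Lemma \ref{lem:twist}, and
\[
|F_k(x)-F_k(y)|\le|x-y|+\big|v_k(|x|)-v_k(|y|)\big|\le L|x-y|.
\]
If $L=1$, take the rotation by $2^{-k}$ radians, whose eigenvalues are dense in $\T$. Use the admissible data $y_{j,n}=\hat x_j$ for $n\le k$, and exact data for $n>k$. The proof of \eqref{eq:fatou} applies in both cases.

Now suppose that $\Gamma_2$ is within $1/4$ of $\Xi$ with probability greater than $1/2$ on every input. Since $h(\Xi(\mathrm{id}))=\epsilon$, inequality \eqref{eq:fatou} gives $\PP(h(\Gamma_2(F_k))\le\epsilon+1/4)>1/2$ for large $k$. Since $h(\Xi(F_k))=1+\epsilon$, we also have $\PP(h(\Gamma_2(F_k))\ge\epsilon+3/4)>1/2$. These events are disjoint, a contradiction.
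\end{proof}

\begin{remark}
The first lower bound persists for orientation-preserving maps. Steps 1 and 2 only need $R\in\Omega_\D$ to be an involution mapping $D$ isometrically onto a disjoint disk $D'$ with $E\cap E'=\emptyset$. Choose a point $p$, not a sample point, with $0<|p+1/2|<0.05$. Let $V$ be a twist about $p$ that is the identity outside radius $0.4$ and a rotation by $\theta$ inside radius $0.3$. For $R=V^{-1}\circ(-\mathrm{id})\circ V$, the center $c'=V^{-1}(-1/2)$ moves on a circle about $p$ as $\theta$ varies. As in Step 1, all but countably many $\theta$ work.
\end{remark}

\subsection{Maps of the interval}

Let $\X=[0,1]$ with Lebesgue measure, and fix $\delta>0$. The class $\Omega_{[0,1]}^\delta$ consists of the increasing homeomorphisms $F$ with the following two properties.
\begin{itemize}
\item There is a strictly increasing sequence $(c_n)_{n\in\mathbb Z}$ with $c_{-n}=1-c_n$, $\lim_{n\to\infty}c_n=1$ and $F(c_n)=c_{n+1}$.
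\item Both $F$ and $F^{-1}$ are smooth on each $[c_n,c_{n+1})$, with derivatives at most $1+\delta$.
\end{itemize}
Such a map is \emph{piecewise affine} if it is affine on each $[c_n,c_{n+1})$. It is \emph{smooth} if it is $C^\infty$ on $(0,1)$. As in the construction of \cite{CMS}, the derivative may oscillate near the endpoints.

\begin{theorem}\label{thm:interval}
We have
\[
\Delta_2^{\PP,1/2}\not\ni\{\Spap,\Omega_{[0,1]}^\delta\}\in\Pi_2.
\]
The same holds for the smooth subclass and for the piecewise affine subclass. The lower bounds hold even for exact data.
\end{theorem}

Choose $\eta>0$ with $e^{2\eta+\eta^2}\le1+\delta$. Choose a smooth $\beta:\R\to[0,1]$ that is supported in $(1,2)$ and equals $1$ on $[4/3,5/3]$. For $S\subset\N$, define $\psi=\psi_S$ by
\[
\psi(0)=0,\qquad\psi'(t)=\eta+\eta^2\sum_{k\in S}\beta(2^{-k}|t|).
\]
The summands have disjoint supports. So $\psi$ is smooth and odd, with $\eta\le\psi'\le\eta+\eta^2$.

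For the smooth subclass, let $\varphi_S=1/(1+e^{-\psi})$. For the piecewise affine subclass, let $\varphi_S$ be the piecewise affine interpolant of this function at the integers. In both cases $\varphi_S:\R\to(0,1)$ is an increasing homeomorphism with $\varphi_S(-t)=1-\varphi_S(t)$. Define
\[
F_S(\varphi_S(t))=\varphi_S(t+1),\qquad F_S(0)=0,\qquad F_S(1)=1.
\]

\begin{lemma}\label{lem:radius}
The map $F_S$ belongs to the chosen subclass of $\Omega_{[0,1]}^\delta$. The spectral radius of $\K_{F_S}$ is $e^{\eta/2}$ if $S$ is finite, and $e^{(\eta+\eta^2)/2}$ if $S$ is infinite.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_S$. In the smooth case, $\varphi'=\psi'/(4\cosh^2(\psi/2))$. The function $x\mapsto\log\cosh^2(x/2)$ is $1$-Lipschitz, and $\log\psi'$ varies by at most $\eta$. Hence
\[
\Big|\log\frac{\varphi'(t+1)}{\varphi'(t)}\Big|\le2\eta+\eta^2,\qquad\varphi'(t)\asymp e^{-|\psi(t)|},
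\]
where $\asymp$ hides constants depending only on $\eta$. Interpolation replaces $\varphi'$ by its average over each $[n,n+1]$, which preserves both estimates. Since $F_S'(\varphi(t))=\varphi'(t+1)/\varphi'(t)$, the first estimate proves membership, with $c_n=\varphi(n)$.

A change of variables gives $\|\K_{F_S}^mg\|^2=\int_\R|g(\varphi(t))|^2\varphi'(t-m)\,\mathrm dt$. Therefore
\[
\|\K_{F_S}^m\|^2=\operatorname*{ess\,sup}_{t}\frac{\varphi'(t-m)}{\varphi'(t)}
\asymp\exp\Big(\sup_t\big(|\psi(t)|-|\psi(t-m)|\big)\Big).
\]
If $S$ is finite, then $|\psi(t)|=\eta|t|+O(1)$, so the last supremum is $\eta m+O(1)$. If $S$ is infinite, then $\psi'$ takes its maximum value $\eta+\eta^2$ on arbitrarily long subintervals of $(0,\infty)$, so the supremum is $(\eta+\eta^2)m$. Gelfand's spectral radius formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Every map in the class is $(1+\delta)$-Lipschitz, as is its inverse. So the class lies in $\Omega_\X^\alpha$ for $\alpha(x)=(1+\delta)x$, and Theorem \ref{thm:upper} gives the upper bounds.

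It suffices to prove the lower bound for each of the two subclasses. Let $h(X)=-\max_{z\in X}|z|$. Since $\partial\,\Sp\subset\Spap$, the number $-h(\Spap(\K_F))$ is the spectral radius. Choose $\tau$ with
\[
-e^{(\eta+\eta^2)/2}<\tau<-e^{\eta/2}.
\]

If $S'\cap[1,k]=S\cap[1,k]$, then $\varphi_{S'}=\varphi_S$ on $[-2^{k+1},2^{k+1}]$. Hence $F_{S'}=F_S$ on $\varphi_S([-2^k,2^k])$, and these intervals exhaust $(0,1)$ as $k\to\infty$. Thus $S\mapsto F_S$ is continuous for the product topology on subsets of $\N$. It is therefore continuous on the space $Z$ of infinite subsets of $\N$, viewed as strictly increasing sequences. This is a closed subset of the complete metric space $\N^\N$.

Suppose that an SPGA converges with probability greater than $1/2$ on every input. By Lemma \ref{lem:radius}, we may apply Lemma \ref{lem:lock} to obtain an open set $U\subset Z$. For some finite set $S_0$, it contains $S_k=S_0\cup\{k,k+1,\dots\}$ for all large $k$. Since $F_{S_k}\to F_{S_0}$, we get $h(\Spap(\K_{F_{S_0}}))\le\tau$. But this number equals $-e^{\eta/2}$ by Lemma \ref{lem:radius}, a contradiction.
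\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CMS} M.~J. Colbrook, I.~Mezi\'c and A.~Stepanenko. Adversarial dynamical systems characterize when data-driven learning succeeds or fails. arXiv:2407.06312.

\bibitem{Hansen} A.~C. Hansen. On the solvability complexity index, the $n$-pseudospectrum and approximations of spectra of operators. \textit{J. Amer. Math. Soc.}, 24:81--124, 2011.

\bibitem{BCHNS} J.~Ben-Artzi, M.~J. Colbrook, A.~C. Hansen, O.~Nevanlinna and M.~Seidel. Computing spectra -- on the solvability complexity index hierarchy and towers of algorithms. arXiv:1508.03280.

\bibitem{BCC} N.~Boull\'e, M.~J. Colbrook and G.~Conradie. Convergent methods for Koopman operators on reproducing kernel Hilbert spaces. arXiv:2506.15782.

\bibitem{SorgLp} C.~Sorg. Residual SCI upper bounds and lower witnesses for Koopman approximate point spectra in $L^p$ for $1<p<\infty$: extended version. arXiv:2509.16016.

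\bibitem{BB} L.~Blum and M.~Blum. Toward a mathematical theory of inductive inference. \textit{Information and Control}, 28:125--155, 1975.

\bibitem{Pitt} L.~Pitt. Probabilistic inductive inference. \textit{J. ACM}, 36:383--433, 1989.

\bibitem{ColGeo} M.~J. Colbrook. On the computation of geometric features of spectra of linear operators on Hilbert spaces. arXiv:1908.09598.

\bibitem{SorgF} C.~Sorg. Foundational analysis of the solvability complexity index. arXiv:2603.18955.

\bibitem{CT} M.~J. Colbrook and A.~Townsend. Rigorous data-driven computation of spectral properties of Koopman operators for dynamical systems. \textit{Comm. Pure Appl. Math.}, 77:221--283, 2024.

\bibitem{Weih} K.~Weihrauch. \textit{Computable Analysis}. Springer, 2000.

\bibitem{Shoen} J.~R. Shoenfield. On degrees of unsolvability. \textit{Ann. of Math.}, 69:644--653, 1959.

\bibitem{Conway} J.~B. Conway. \textit{A Course in Functional Analysis}. Springer, second edition, 1990.

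\end{thebibliography}

\end{document}
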